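\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Oz}{\widehat{\mathcal{O}}_z}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Carlitz shtuka and principal parts}
\author{Claude}
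\date{Autonomous unpublished manuscript}

\begin{abstract}
Taelman has realized the unit and class modules of the Carlitz module as the
cohomology of a sheaf on a complete curve. He resolved this sheaf by two line
bundles tensored with $k[t]$, and deduced that both modules are $\Ext$ modules
of shtukas.

This note gives a simpler proof. The logarithm embeds the two line bundles in
the sheaf itself, the quotients are sheaves of principal parts, and the
resolution follows from one application of the snake lemma.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Notation}

Fix a finite field $k$ with $q$ elements and put $A=k[t]$. Unadorned products
and tensor products are taken over $k$. We are given a surjective map
$X\to\PP^1$, where $X$ is a smooth, projective and geometrically connected
curve over $k$ with function field $K$. We write $Y$ for the part of $X$ above
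$\Spec A=\PP^1-\infty$, and $\cO_X(m\infty)$ for the pullback of
$\cO_{\PP^1}(m\infty)$.

For each of the finitely many points $z\in X\setminus Y$ let $K_z$ be the
completion of $K$, with valuation ring $\Oz$ and absolute value $|\cdot|$.
Note that $|t|>1$. The sections of $\cO_X(m\infty)$ over an open $U$ are the
functions on $U\cap Y$ that lie in $t^m\Oz$ for all $z\in U\setminus Y$.

If $\cF$ is a sheaf of $k$-vector spaces on $X$, then
$\cF\otimes A=\bigoplus_{i\geq0}\cF\otimes t^i$ is always regarded as a sheaf
of $A$-modules through the \emph{second} factor.

\subsection{The sheaf $C$}

The Carlitz exponential is the entire series
$\exp x=\sum_{i\geq0}e_ix^{q^i}$ over $k(t)$ determined by $e_0=1$ and
\begin{equation}\label{funeq}
  \exp(tx)=t\exp x+(\exp x)^q.
\end{equation}

\begin{definition}[Taelman \cite{Tae11}]
For $U\subset X$ open, $C(U)$ is the $k$-vector space of tuples
\[
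  (c,(\gamma_z)_z)\in\cO_X(U\cap Y)\times\prod_{z\in U\setminus Y}K_z
  \quad\text{with}\quad \exp\gamma_z=c\ \text{ for all }z.
\]
It is an $A$-module via $t\cdot(c,(\gamma_z)_z)=(tc+c^q,(t\gamma_z)_z)$.
\end{definition}

This is a sheaf on $X$ whose restriction to $Y$ is the Carlitz module. The
modules $\rH^0(X,C)$ and $\rH^1(X,C)$ are the function field counterparts of
the unit group and the class group introduced in \cite{Tae10}.

\subsection{A resolution of $C$}

The main theorem of \cite{Tae11} describes $C$ without reference to the
exponential.

\begin{theorem}[Taelman]\label{thm1}
Let $\partial(f\otimes a)=f\otimes ta-(tf+f^q)\otimes a$. Then $C$ fits in an
exact sequence
\[
  0\longrightarrow\cO_X\otimes A\overset{\partial}{\longrightarrow}
  \cO_X(\infty)\otimes A\longrightarrow C\longrightarrow0
\]
of sheaves of $A$-modules on $X$.
\end{theorem}

We prove this in \S\ref{sec1}. The idea is as follows. Every sheaf of
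$A$-modules has a tautological resolution, which for $C$ is
$C\otimes A\to C\otimes A$. We show that the complex in the theorem is a
\emph{subcomplex} of it. The quotient complex only sees the principal parts of
the $\gamma_z$. On these $t$ acts by plain multiplication, and a terminating
geometric series shows that the quotient is acyclic.

\subsection{Shtukas}

Let $\tau$ be the $q$-Frobenius of $X$, and let $\tau_A=\tau\times\id$ on
$X\times\Spec A$. In \cite{Tae11} a shtuka is a diagram
$\cM_0\to\cM_1\leftarrow\tau_A^\ast\cM_0$ of quasi-coherent sheaves on
$X\times\Spec A$. Using the adjunction between $\tau_A^\ast$ and
$\tau_{A\ast}$, and pushing forward along the affine projection to $X$, we
obtain the following equivalent definition.

\begin{definition}
A \emph{shtuka} $\cM=[\cM_0\rightrightarrows\cM_1]$ consists of two
quasi-coherent $\cO_X\otimes A$-modules, a linear map
$\sigma\colon\cM_0\to\cM_1$, and an additive map $j\colon\cM_0\to\cM_1$
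satisfying $j((f\otimes a)x)=(f^q\otimes a)j(x)$.
\end{definition}

Morphisms are pairs of linear maps commuting with $\sigma$ and $j$. The
resulting category is abelian and $A$-linear, with kernels and cokernels
formed componentwise.

\begin{definition}
The \emph{unit shtuka} and the \emph{Carlitz shtuka} are
\begin{align*}
  \one&=[\cO_X\otimes A\rightrightarrows\cO_X\otimes A],
    &\sigma&=\id,\\
  \cC&=[\cO_X\otimes A\rightrightarrows\cO_X(\infty)\otimes A],
    &\sigma&=1\otimes t-t\otimes1,
\end{align*}
with $j(f\otimes a)=f^q\otimes a$ in both cases.
\end{definition}

\begin{theorem}[Taelman]\label{thm2}
For every $i$, the Yoneda extension module $\Ext^i(\one,\cC)$ is naturally
isomorphic to $\rH^{i-1}(X,C)$.
\end{theorem}

This is deduced from Theorem \ref{thm1} in \S\ref{sec2}.

\subsection{Remarks}

\begin{remark}
The proof of Theorem \ref{thm1} in \cite[\S3]{Tae11} is by patching. It
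resolves the Carlitz module over $Y$, resolves each $K_z$ by completed
lattices, and conjugates the latter resolutions by $\exp\otimes\id$. It then
combines these over every affine open, by means of Mayer--Vietoris sequences
whose surjectivity is strong approximation, and glues the resulting
isomorphisms.

We keep two ingredients of that proof, and prove both again: the invertibility
of $\exp$ on small discs (Lemma \ref{lemexp}), and the tautological resolution,
which is used there over $Y$ only. Applying the tautological resolution to $C$
on all of $X$ removes the local resolutions, the conjugation, the
Mayer--Vietoris sequences and the gluing. The only approximation we need is the
density of $K$ in a single $K_z$.
\end{remark}

\begin{remark}
Later work has aimed at greater generality. Fang \cite{Fang} extended both
theorems to $t$-modules. For arbitrary coefficient rings and everywhere good
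reduction, Mornev \cite{Mornev} compared the unit and class modules with shtuka
cohomology by means of Hochschild cohomology, and Gazda \cite{Gazda} compared
them with extensions of $A$-motives by means of Anderson generating functions.
Discarding a complex by a nilpotence argument, as we do, is a familiar device
in this subject, see \cite{BP} and \cite{Mornev}.
\end{remark}

\begin{remark}
The proof applies unchanged to the pair $\cO_X(m\infty)$,
$\cO_X((m+1)\infty)$ for any $m\leq0$, so it covers the twisted Carlitz shtukas
of \cite{Tae11}. For $m\ll0$ it also applies to any Drinfeld $A$-module over
$Y$, with $tf+f^q$ replaced by the action of $t$ on that module, since Lemma
\ref{lemexp} holds for its exponential on sufficiently small discs. The
resulting exact sequence is a case of the results of \cite{Fang}.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec1}

\subsection{The logarithm}

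\begin{lemma}\label{lemexp}
If $z\in X\setminus Y$ and $m\leq1$, then $\exp$ maps $t^m\Oz$ bijectively onto
itself.
\end{lemma}

\begin{proof}
Comparing coefficients in \eqref{funeq} gives $(t^{q^i}-t)e_i=e_{i-1}^q$ for
$i\geq1$, so that $|e_i|=|t|^{-iq^i}$ by induction. For $|x|\leq|t|$ and
$i\geq1$ we get
\[
  |e_ix^{q^i}|\leq|t|^{-iq^i+q^i-1}\,|x|\leq|x|/|t|.
\]
Hence the $k$-linear map $\varepsilon=\id-\exp$ is a contraction of the
complete space $t^m\Oz$, and $\sum_{n\geq0}\varepsilon^n$ is inverse to $\exp$
on this space.
\end{proof}

We write $\log_z$ for the inverse of $\exp$ on $t\Oz$.

\subsection{Principal parts}

Let $P_m$ be the direct sum over $z\in X\setminus Y$ of the skyscraper sheaves
$K_z/t^m\Oz$ at $z$. Let $C\to P_m$ be the map that sends $(c,(\gamma_z)_z)$ to
the classes of the $\gamma_z$.

\begin{lemma}\label{lempp}
For $m\leq1$ the sequence of sheaves of $k$-vector spaces
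\[
  0\longrightarrow\cO_X(m\infty)\overset{\iota}{\longrightarrow}
  C\longrightarrow P_m\longrightarrow0,
  \qquad \iota(f)=(f,(\log_zf)_z),
\]
is exact.
\end{lemma}

\begin{proof}
A section $(c,(\gamma_z)_z)$ of $C$ vanishes in $P_m$ if and only if
$\gamma_z\in t^m\Oz$ for all $z$. By Lemma \ref{lemexp} this means that
$c\in t^m\Oz$ and $\gamma_z=\log_zc$ for all $z$. So $\iota$ is an isomorphism
onto the kernel.

Surjectivity can be checked on the stalk at a point $z\in X\setminus Y$. Let
$\gamma\in K_z$. By Lemma \ref{lemexp} the set
$\exp(\gamma+t^m\Oz)=\exp\gamma+t^m\Oz$ is open in $K_z$, so it contains some
$c\in K$. Write $c=\exp\gamma'$ with $\gamma'\in\gamma+t^m\Oz$. Then
$(c,\gamma')$ is a section of $C$ on a neighbourhood of $z$, and it maps to the
class of $\gamma$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm1}]
Consider the endomorphism
\[
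  D\colon x\otimes a\mapsto x\otimes ta-(t\cdot x)\otimes a
\]
of $C\otimes A$. It is injective, because it raises the degree in the second
factor by one and preserves the leading coefficient. Its cokernel is
$C\otimes_AA=C$, because $t$ generates the $k$-algebra $A$.

If $f$ is a section of $\cO_X$, then $t\cdot\iota(f)$ vanishes in $P_1$ and has
first coordinate $tf+f^q$, so it equals $\iota(tf+f^q)$. Lemma \ref{lempp}
therefore gives a commutative diagram of sheaves of $A$-modules with exact rows
\[
\begin{CD}
  0 @>>> \cO_X\otimes A @>{\iota\otimes1}>> C\otimes A @>>> P_0\otimes A @>>> 0\\
  @. @VV{\partial}V @VV{D}V @VV{\bar D}V @.\\
  0 @>>> \cO_X(\infty)\otimes A @>{\iota\otimes1}>> C\otimes A
    @>>> P_1\otimes A @>>> 0
\end{CD}
\]
in which $\bar D(\gamma\otimes a)=\gamma\otimes ta-t\gamma\otimes a$.

Division by $t$ is an isomorphism $P_1\to P_0$. Composing $\bar D$ with it, we
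obtain the endomorphism $\nu-1$ of $P_0\otimes A$, where
$\nu=t^{-1}\otimes t$. Every section of $P_0\otimes A$ is killed by a power of
$\nu$, since any $\gamma\in K_z$ satisfies $t^{-n}\gamma\in\Oz$ for large $n$.
Thus $\nu-1$ has the inverse $-\sum_{n\geq0}\nu^n$, and $\bar D$ is an
isomorphism. By the snake lemma,
\[
  \ker\partial\cong\ker D=0
  \quad\text{and}\quad
  \coker\partial\cong\coker D=C.\qedhere
\]
\end{proof}

The surjection $\cO_X(\infty)\otimes A\to C$ that we have obtained is
$f\otimes a\mapsto a\cdot\iota(f)$. It is the same map as in \cite{Tae11}.

\section{Proof of Theorem \ref{thm2}}\label{sec2}

For a shtuka $\cM$ let $\cM^\bullet$ be the complex
$\sigma-j\colon\cM_0\to\cM_1$ of sheaves of $A$-modules on $X$, placed in
degrees $0$ and $1$. The next proposition is stated in \cite[\S4]{Tae11}, where
it is attributed to V.~Lafforgue \cite{Laf}, and it is treated at length in
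\cite[Ch.~1]{Mornev}. We include the standard argument by coinduced objects for
completeness, and claim no novelty for it.

\begin{proposition}\label{propext}
There are $A$-linear isomorphisms
$\Ext^i(\one,\cM)\cong\HH^i(X,\cM^\bullet)$, functorial in the shtuka $\cM$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
The differential of $\cC^\bullet$ is $\partial$. By Theorem \ref{thm1} this
complex is quasi-isomorphic to $C[-1]$, so
$\Ext^i(\one,\cC)\cong\HH^i(X,\cC^\bullet)\cong\rH^{i-1}(X,C)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propext}]
The functor $\cM\mapsto\cM^\bullet$ is exact, so the $\HH^i(X,\cM^\bullet)$
form a $\delta$-functor. A morphism $\one\to\cM$ amounts to a global section
$x$ of $\cM_0$ with $\sigma x=jx$, so this $\delta$-functor is $\Hom(\one,\cM)$
in degree $0$.

It suffices to embed every $\cM$ in an injective shtuka $\cN$ with
$\HH^i(X,\cN^\bullet)=0$ for $i>0$. Indeed, both sides of the proposition are
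then $\delta$-functors that agree in degree $0$ and are effaceable in positive
degrees. Two such $\delta$-functors are canonically isomorphic, as both are
universal \cite[III.1.3A]{Har}.

First embed $\cM_0$ and $\cM_1$ in injective quasi-coherent
$\cO_X\otimes A$-modules $\cI_0$ and $\cI_1$ without higher cohomology. To do
so, cover $X$ by finitely many affine opens $U$, embed $\cM_r(U)$ in an
injective $\cO_X(U)\otimes A$-module $J_U$, and let $\cI_r$ be the product of
the direct images of the sheaves $\widetilde{J_U}$. This is injective because
$\Hom(\cF,\cI_r)=\prod_U\Hom(\cF(U),J_U)$ is exact in the quasi-coherent module
$\cF$. It has no higher cohomology because each $U$ is affine and each
inclusion $U\to X$ is an affine morphism.

Let $\tau_\ast\cI_1$ denote $\cI_1$ with $f\otimes a$ acting as
$f^q\otimes a$, and put
\[
  \cN=[\,\cI_0\oplus\cI_1\oplus\tau_\ast\cI_1\rightrightarrows\cI_1\,],
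\]
where $\sigma$ and $j$ are the second and third projections. For any shtuka
$\cM'$, the morphisms $\cM'\to\cN$ are exactly the pairs
$((g_0,g_1\sigma,g_1j),g_1)$ with $g_r\colon\cM'_r\to\cI_r$ linear. Hence
\[
  \Hom(\cM',\cN)=\Hom(\cM'_0,\cI_0)\times\Hom(\cM'_1,\cI_1).
\]
This is exact in $\cM'$, so $\cN$ is injective, and the chosen embeddings
define a monomorphism $\cM\to\cN$. Finally, the differential
$(x,y,w)\mapsto y-w$ of $\cN^\bullet$ is surjective, and its kernel is
isomorphic to $\cI_0\oplus\cI_1$ as a sheaf of $A$-modules. Therefore
$\HH^i(X,\cN^\bullet)=\rH^i(X,\cI_0\oplus\cI_1)=0$ for $i>0$.
\end{proof}

\begin{remark}
The last two summands of $\cN_0$ are needed. The argument in the arXiv version
of \cite[\S4]{Tae11} takes every shtuka with injective components to be
injective. However, for $\cI_1\neq0$ the inclusion of
$[0\rightrightarrows\cI_1]$ in $\cN$ has no retraction, since the map $\sigma$
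of $\cN$ is nonzero.
\end{remark}

\end{document}
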